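\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{{\mathbf F}}
\newcommand{\Fbar}{{\overline{\F}}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\Aff}{{\mathbf A}}
\newcommand{\TT}{{\mathbf T}}
\newcommand{\EE}{{\mathbf E}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\BOX}{{\operatorname{Box}}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

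\begin{document}

\title[Bertini with few random coefficients]
{Bertini theorems over finite fields with few random coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14J70; Secondary 11B30, 11M38, 11T06, 14G15}

\begin{abstract}
Poonen showed that a uniformly random form of large degree over $\F_q$
cuts a smooth $m$-dimensional subscheme $X\subseteq\PP^n$ smoothly with
probability tending to $\zeta_X(m+1)^{-1}$. We show that the same
probability appears near every single form. If one starts from an
arbitrary form of degree $d$ and rerandomizes $k$ randomly located
coefficients, the section is smooth with probability
$\zeta_X(m+1)^{-1}+O(\exp(-c\min(\sqrt k,d)))$. Neither $\sqrt k$ nor $d$
can be improved in general. In particular, every form of large degree can
be made transverse to $X$ by changing a bounded number of coefficients.
For the torus in $\PP^n$ with $n\ge2$, the least such number is exactly $n+1$.
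\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

Over an infinite field, smooth hypersurface sections can be found close to
any given form. If $X\subseteq\PP^n$ is smooth and $f_0$ is a form of
degree $d$, then adding to $f_0$ a general linear combination of the
monomials $x_i^{d-1}x_j$ gives a hypersurface transverse to $X$. Indeed,
these monomials span the first-order jets at each point, so Bertini's
dimension count applies. Over a finite field, when $\dim X\ge1$ and $d$ is
large, no bounded set of monomials chosen in advance will do. There are only
boundedly many corrections, and by interpolation one can choose $f_0$ so
that each of them fails at a point of its own.

Write $S_d$ for the space of forms of degree $d$ in $x_0,\dots,x_n$ over the
finite field $\F_q$ of characteristic $p$, and $H_f\subseteq\PP^n$ for the
subscheme defined by $f\in S_d$. Write
$\zeta_X(s)=\prod_P(1-q^{-s\deg P})^{-1}$, where $P$ runs over the closed
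points of $X$. Poonen \cite[Theorem~1.1]{Poo} proved that if $X$ is smooth of
dimension $m$ and $f$ is uniform in $S_d$, then $H_f\cap X$ is smooth of
dimension $m-1$ with probability tending to $\zeta_X(m+1)^{-1}$.
Bucur and Kedlaya \cite{BK} supplied an explicit error term and treated
complete intersections, and Erman and Wood \cite{EW} treated semiample
systems. Coefficients restricted to given sets are studied by
Ono and Swaminathan \cite{OS} and, in one variable, by Bazlov \cite{Baz}.
In all of these works the number of random coefficients grows with $d$.

Less is known near a given form. For $X=\Aff^1$, bounding the distance to a
good polynomial is the squarefree variant of Tur\'an's problem, raised by
Dubickas and Sha \cite{DS}. Filaseta and Moy \cite{FM} showed that over
$\F_2$ it is enough to change $(\log d)^{2\log2+\epsilon}$ coefficients.
We prove that, for every $X$, Poonen's density itself appears around every
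form as soon as the number of changes is large, however slowly that number
grows with $d$.

The locations of the changes must take the coordinate subspaces into
account, since most monomials vanish to high order along them. For nonempty
$I\subseteq\{0,\dots,n\}$ and $\ell\ge1$, let $\calM^\ell_{d,I}$ be the set
of monomials of degree $d$ having degree at most $\ell$ in the variables
$x_i$ with $i\notin I$. Let $\nu_d$ be the law of the monomial obtained by
choosing $I$ uniformly and then choosing an element of $\calM^1_{d,I}$
uniformly. Given $f_0\in S_d$ and a probability measure $\nu$ on the
monomials of degree $d$, a {\em $(k,\nu)$-perturbation} of $f_0$ is the
random form
$$f=f_0+\gamma_1w_1+\dots+\gamma_kw_k,$$
where the $w_i$ have law $\nu$, the $\gamma_i$ are uniform in $\F_q$, and all
of these are independent.

\begin{theorem}[Bertini near every form]
\label{main}
For each smooth quasiprojective $X\subseteq\PP^n$ of dimension $m\ge0$ over
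$\F_q$ there are constants $c,C>0$ with the following property. For all
$d,k\ge1$ and every $f_0\in S_d$, a $(k,\nu_d)$-perturbation $f$ of $f_0$
satisfies
\begin{multline*}
\bigl|\Prob(H_f\cap X\text{ is smooth of dimension }m-1)
-\zeta_X(m+1)^{-1}\bigr|\\
\le C\exp\bigl(-c\min(\sqrt k,d)\bigr).
\end{multline*}
\end{theorem}

\begin{rems}\mbox{}
\begin{enumerate}
\item As $k\to\infty$ with $d$ fixed, $f$ becomes uniform in $S_d$. So
Theorem~\ref{main} contains Poonen's theorem.
\item The case $f_0=0$ is a Bertini theorem for sparse forms. In every large
degree, $X$ has a smooth section whose equation has a bounded number of terms.
\item Following \cite{Poo}, we regard the empty scheme as smooth of every
dimension.
\end{enumerate}
\end{rems}

The proof is a closed point sieve, and its main difficulty lies in the
points of high degree. In \cite{Poo}, B\'ezout's theorem leaves $O(d^m)$
candidates for such a singularity, and the random coefficients exclude them
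one at a time. This takes at least about $\log d$ coefficients. For bounded
$k$ we must use the randomness of the {\em exponents} instead. At a point
whose coordinates satisfy no short multiplicative relation, a single random
monomial takes at least about $d^m$ values, which just balances the B\'ezout
bound. We sort the other points by their lattices of relations, and find
that the same balance holds for each shape of lattice. The sum-product
theorem then tips the balance, except at points that are close to lying in a
small subfield. Those are rare enough to be counted directly.

The argument allows other measures and also Taylor conditions. The
{\em support} of a point of $\PP^n$ is the set of $i$ such that $x_i\ne0$
there. Let $\TT_I$ be the locus of points with support $I$, and let
$\TT=\{x_0\cdots x_n\ne0\}$ be the open torus. For a finite subscheme
$Z\subset\PP^n$, define $f|_Z\in H^0(Z,\OO_Z)$ on each component by dividing
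$f$ by the $d$-th power of the first coordinate invertible there.

\begin{theorem}[Taylor conditions and other measures]
\label{taylor}
Let $X$ be as in Theorem~\ref{main}, let $Z\subset\PP^n$ be a finite
subscheme disjoint from $X$, and let $T\subseteq H^0(Z,\OO_Z)$. Fix
$\theta>0$, and fix $\ell\ge1$ such that the $(\ell+1)$-st power of the
nilradical of $\OO_Z$ is zero. Suppose that
\begin{equation}
\label{spread}
\nu(w)\ge\theta\,d^{1-\#I}\qquad\text{for all }w\in\calM^\ell_{d,I}
\end{equation}
whenever $I$ is the support of a closed point of $X\cup Z$. Let $f$ be a
$(k,\nu)$-perturbation of any $f_0\in S_d$. Then the probability that
$H_f\cap X$ is smooth of dimension $m-1$ and $f|_Z\in T$ is
$$\frac{\#T}{\#H^0(Z,\OO_Z)}\,\zeta_X(m+1)^{-1}
+O\bigl(\exp(-c\min(\sqrt k,d))\bigr),$$
where $c>0$ and the implied constant do not depend on $d,k,\nu,f_0$.
\end{theorem}

For instance, if $X\cup Z\subseteq\TT$, one may take $\nu$ uniform on all
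monomials of degree $d$. No choice of $\nu$ removes the square root:

\begin{theorem}[Sharpness]
\label{sharp}
Let $n\ge1$, and let $X$ be $\PP^n$ or $\TT$. There is $C>0$ such that the
following holds whenever $k\ge1$ and $d$ is sufficiently large relative to
$k$. For every probability measure $\nu$ on the monomials of degree $d$,
some $f_0\in S_d$ has a $(k,\nu)$-perturbation $f$ with
$$\bigl|\Prob(H_f\cap X\text{ is smooth of dimension }n-1)
-\zeta_X(n+1)^{-1}\bigr|\ge\exp(-C\sqrt k).$$
\end{theorem}

Finally we ask how many changes are needed for mere existence. Let $r_d(X)$
be the least $r$ such that every $f_0\in S_d$ differs in at most $r$
coefficients from some $f\in S_d$ with $H_f\cap X$ smooth of dimension $m-1$.

\begin{theorem}[Distance to a smooth section]
\label{radius}
The following hold for all sufficiently large $d$.
\begin{enumerate}
\item[(a)] For $X$ as in Theorem~\ref{main}, $r_d(X)$ is bounded
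independently of $d$.
\item[(b)] If $n\ge2$, then $r_d(\TT)=n+1$, over every finite field.
\item[(c)] If $n\ge2$, then $r_d(\PP^n)\ge(n+1)^2$. If also $q\ge4$, then
$r_d(\PP^n)\le(n+1)2^n$.
\end{enumerate}
\end{theorem}

Section~\ref{sieve} proves Theorems \ref{main} and~\ref{taylor}.
Section~\ref{applications} proves Theorems \ref{sharp} and~\ref{radius} and
gives a consequence over $\Z$. We have not determined $r_d(\PP^n)$ exactly;
see Section~\ref{open}.

\section{The closed point sieve with random exponents}
\label{sieve}

We keep the hypotheses of Theorem~\ref{taylor}. Constants, including those
implied by $O$, $\ll$ and $\gg$, may depend on $q,n,X,Z,\ell,\theta$, but not
on $d,k,\nu,f_0$. Let $\Sigma(f)$ be the set of closed points $P\in X$ at
which a local equation of $H_f$ lies in $\mm_{X,P}^2$. Then $H_f\cap X$ is
smooth of dimension $m-1$ exactly when $\Sigma(f)$ is empty.

\subsection{Singular points of low degree}

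We begin with an observation from the proof of \cite[Lemma~2.1]{Poo}.

\begin{lemma}
\label{filtration}
Let $B$ be a finite commutative $\F_q$-algebra generated by $z_1,\dots,z_s$,
and let $1\le e\le\dim B$. Then some $e$ monomials in the $z_i$, each of
degree less than $e$, are linearly independent in $B$.
\end{lemma}

\begin{proof}
Let $B_i$ be the span of the monomials of degree at most $i$. If
$B_i=B_{i+1}$, then $B_i$ is an ideal containing $1$. So $\dim B_i$ increases
strictly until $B_i=B$.
\end{proof}

The next proof multiplies a monomial basis by units to obtain many bases.
This device also appears in \cite[\S4]{OS}.

\begin{lemma}
\label{mixing}
There are $c_1,C_1>0$ with the following property. Let $Y\subset\PP^n$ be a
nonempty finite subscheme supported on $X\cup Z$, such that the
$(\ell+1)$-st power of its nilradical is zero. Let $b=\dim H^0(Y,\OO_Y)$, and
suppose $d\ge C_1b$. Then for all $y\in H^0(Y,\OO_Y)$,
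$$|\Prob(f|_Y=y)-q^{-b}|\le\exp(-c_1k/b).$$
\end{lemma}

\begin{proof}
Fix a nontrivial additive character $\psi$ of $\F_q$. Fourier inversion gives
$$\Prob(f|_Y=y)=q^{-b}\sum_\lambda\psi\bigl(\lambda(f_0|_Y-y)\bigr)\,
\nu\{w:\lambda(w|_Y)=0\}^k,$$
where $\lambda$ runs over the linear functionals on $H^0(Y,\OO_Y)$. So it
suffices to show that $\nu\{w:\lambda(w|_Y)\ne0\}\gg1/b$ for $\lambda\ne0$.

Let $Y_I$ be the union of the components of $Y$ whose point has support $I$,
and let $\lambda_I$ be the restriction of $\lambda$ to the summand
$H^0(Y_I,\OO_{Y_I})$. Choose $I$ maximal subject to $\lambda_I\ne0$. Number
the variables so that $I=\{0,\dots,s\}$ and $x_0$ is the coordinate used to
dehomogenize on $Y_I$, and put $x_0=1$. On $Y_I$ the functions
$x_1,\dots,x_s$ are units; let $B$ be the algebra they generate. The
functions $x_{s+1},\dots,x_n$ are nilpotent, so there is a monomial $v$ in
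them, of degree at most $\ell$, with $\lambda_I(vB)\ne0$. By
Lemma~\ref{filtration}, $B$ has a basis $\mathcal B$ consisting of at most
$b$ monomials of degree less than $b$.

Let $a\in\Z^s$ satisfy $\ell<a_i\le d/(2n+2)$ for all $i$. Since
$x^a\mathcal B$ is again a basis of $B$, we have $\lambda_I(vx^aw')\ne0$ for
some $w'\in\mathcal B$. If $C_1$ is large, then $vx^aw'$ has degree less than
$d-\ell$. Its homogenization $w$ of degree $d$ then lies in
$\calM^\ell_{d,I}$ and is divisible by $x_i^{\ell+1}$ for every $i\in I$.
Hence $w$ vanishes on $Y_J$ unless $J\supseteq I$, and the maximality of $I$
gives $\lambda(w|_Y)\ne0$. There are $\gg d^s$ choices of $a$, and each $w$
arises from at most $b$ of them. Now apply \eqref{spread}.
\end{proof}

\begin{lemma}[Singularities of low degree]
\label{low}
There is $c_2\in(0,1]$ such that, for integers $r$ with
$1\le r\le c_2\min(\sqrt k,d)$, the probability that $f|_Z\in T$ and that
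$\Sigma(f)$ has no point of degree at most $r$ is
$$\frac{\#T}{\#H^0(Z,\OO_Z)}\,\zeta_X(m+1)^{-1}+O(q^{-r/2}).$$
\end{lemma}

\begin{proof}
We truncate inclusion-exclusion, as in Brun's sieve. For a finite set $D$ of
closed points of $X$, let $\deg D$ be the sum of their degrees. Let $\iota$
be the indicator of the event that $\Sigma(f)$ has no point of degree at
most $r$. Then
\begin{equation}
\label{brun}
\Bigl|\iota-\sum_{\substack{D\subseteq\Sigma(f)\\ \deg D\le r}}(-1)^{\#D}\Bigr|
\le\#\{D\subseteq\Sigma(f):r<\deg D\le2r\}.
\end{equation}
This is clear if $\iota=1$. Otherwise fix $P\in\Sigma(f)$ of degree at most
$r$, and pair each $D$ not containing $P$ with $D\cup\{P\}$. The terms of the
sum cancel, except for those whose partner is counted on the right.

Since $\#X(\F_{q^e})\ll q^{me}$, the Euler product for $\zeta_X(m+1/2)$
converges. So the number of $D$ of degree $j$ is $O(q^{(m+1/2)j})$. For
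$\deg D\le2r$, apply Lemma~\ref{mixing} to the union of $Z$ and the schemes
$\Spec(\OO_{X,P}/\mm_{X,P}^2)$ for $P\in D$. Here $b=O(r)$, while
$d\ge r/c_2$ and $k/r\ge r/c_2^2$. If $c_2$ is small enough, we obtain
$$\Prob\bigl(f|_Z\in T,\ D\subseteq\Sigma(f)\bigr)
=\frac{\#T}{\#H^0(Z,\OO_Z)}\,q^{-(m+1)\deg D}+O(q^{-(2m+2)r}).$$
(This is trivial if the union is empty.) Multiply \eqref{brun} by the
indicator of $f|_Z\in T$ and take expectations. The error terms sum to
$O(q^{-r})$. The lemma follows from
$$\sum_D(-1)^{\#D}q^{-(m+1)\deg D}=\zeta_X(m+1)^{-1},\qquad
\sum_{\deg D>r}q^{-(m+1)\deg D}\ll q^{-r/2}.\qedhere$$
\end{proof}

\subsection{Values of random monomials}
\label{values}

In this subsection and the next, $m\ge1$ is any fixed integer, $L$ is a
sufficiently large integer, and constants do not depend on $L$. Let
$\BOX=\{1,\dots,L\}^m$, and let $b,b_1,b_2,\dots$ be independent uniform
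elements of $\BOX$. Write $|\cdot|$ for the sup norm. For
$z\in(\Fbar_q^\times)^m$, put
$$\deg z=[\F_q(z):\F_q],\qquad A(z)=\{z^a:a\in\BOX\},\qquad M(z)=\#A(z).$$
Since $\{1,\dots,2L\}^m$ is a union of $2^m$ translates of $\BOX$, we have
\begin{equation}
\label{doubling}
\#\{z^a:a\in\{1,\dots,2L\}^m\}\le2^mM(z).
\end{equation}

\begin{lemma}
\label{lattice}
Let $z\in(\Fbar_q^\times)^m$.
\begin{enumerate}
\item[(a)] For every $y$, we have $\Prob(z^b=y)\le2^m/M(z)$.
\item[(b)] For some $j\in\{0,\dots,m\}$ there are linearly independent
$v_1,\dots,v_j\in\Z^m$ such that $z^{v_i}=1$, $|v_i|\le L$, and
$M(z)\gg|v_1|\cdots|v_j|\,L^{m-j}$.
\item[(c)] If $j=m$ in (b), then the order of $z$ is $O(M(z))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the map $a\mapsto z^a$ on $\BOX$. The sums of an element of the
fiber over $y$ and an element of a set of representatives for the nonempty
fibers are distinct, and lie in $\{1,\dots,2L\}^m$. So the fiber over $y$ has
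at most $(2L)^m/M(z)$ elements.

(b) Let $\Lambda$ be the lattice generated by the $v\in\Z^m$ with $z^v=1$ and
$|v|\le L$. Let $j$ be its rank, and let $v_1,\dots,v_j$ realize its
successive minima, so that $|v_i|\le L$. By \cite{Henk}, the number of
$v\in\Lambda$ with $|v|\le L$ is at most
$2^j\prod_i(1+2L/|v_i|)\ll\prod_i(L/|v_i|)$. This bounds the size of each
fiber of $a\mapsto z^a$ on $\BOX$.

(c) The order of $z$ divides $\det(v_1,\dots,v_m)$.
\end{proof}

Next we use the randomness of the coefficients.

\begin{lemma}
\label{linear}
For each $\epsilon\in(0,1)$ there is $c_3>0$ with the following property.
Let $u_1,\dots,u_h\in\Fbar_q^\times$ and $y\in\Fbar_q$. Let
$\gamma_1,\dots,\gamma_h$ be uniform in $\F_q$, independent of each other and
of the $b_t$. If $e$ is an integer with $1\le e\le\min(\deg z,c_3h,c_3L)$, then
$$\Prob\Bigl(\sum_{t=1}^h\gamma_tu_tz^{b_t}=y\Bigr)\le2q^{-(1-\epsilon)e}.$$
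\end{lemma}

\begin{proof}
By Lemma~\ref{filtration} there are $a_1,\dots,a_e\in\Z^m$, with $|a_i|<e$,
such that the $z^{a_i}$ are linearly independent over $\F_q$. Let $u\ne0$,
and let $V\subset\Fbar_q$ be an $\F_q$-subspace of dimension less than
$(1-\epsilon)e$. For each value of $b$, at least $\epsilon e$ of the elements
$uz^{b+a_i}$ lie outside $V$. The total variation distance between the laws
of $b$ and $b+a_i$ is at most $me/L$, which is at most $\epsilon/2$ if $c_3$
is small. Hence $\Prob(uz^b\notin V)\ge\epsilon/2$.

Reveal the elements $u_tz^{b_t}$ in turn. If their span has dimension less
than $(1-\epsilon)e$, then at least $h-e$ of them fell into the span of their
predecessors while that span had dimension less than $(1-\epsilon)e$. This
has probability at most $\binom he(1-\epsilon/2)^{h-e}$, which is at most
$q^{-e}$ if $c_3$ is small. Given the $b_t$, the sum in the lemma is uniform
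on the span, so the result follows.
\end{proof}

Lemma~\ref{lattice}(a) cannot be improved for a single monomial, but it can
usually be improved for a sum of four. The idea of applying the sum-product
theorem to a set with multiplicative structure is familiar from \cite{BGK}.
For a finite nonempty subset $A$ of a field, let $E(A)$ be the number of
solutions of $a_1+a_2=a_3+a_4$ in $A$. We quote two results, in which
$K\ge2$ and $C_0$ is an absolute constant.

\smallskip
\noindent{\em Balog--Szemer\'edi--Gowers theorem} \cite[\S2.5]{TV}.
If $E(A)\ge(\#A)^3/K$, then some $A'\subseteq A$ satisfies
$\#A'\ge K^{-C_0}\#A$ and $\#(A'+A')\le K^{C_0}\#A'$.

\smallskip
\noindent{\em Sum-product theorem} (\cite{BKT}, in the form of
\cite[Theorem~2.55]{TV}). If $\#(A+A)$ and $\#(A\cdot A)$ are at most
$K\#A$, then either $\#A\le K^{C_0}$, or there are a finite subfield $F$ and
an element $\xi\ne0$ with $\#F\le K^{C_0}\#A$ and
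$\#(A\setminus\xi F)\le K^{C_0}$.

\begin{lemma}
\label{sumproduct}
There is $\eta\in(0,1]$, depending only on $m$, with the following
properties. Call $z$ {\em exceptional} if $E(A(z))>M(z)^{3-\eta}$.
\begin{enumerate}
\item[(a)] If $z$ is not exceptional, then for all
$u_1,\dots,u_4\in\Fbar_q^\times$ and all $y$,
$$\Prob(u_1z^{b_1}+\dots+u_4z^{b_4}=y)\ll M(z)^{-1-\eta}.$$
\item[(b)] For $N\ge1$, the number of exceptional $z$ with $M(z)\le N$ is
$O(N^{m+1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=A(z)$ and $M=M(z)$.

(a) Work in a finite field containing all the data. By Fourier inversion and
H\"older's inequality, the number of solutions of $\sum u_ta_t=y$ with
$a_t\in A$ is at most $\prod_tE(u_tA)^{1/4}=E(A)$. By Lemma~\ref{lattice}(a),
each solution occurs with probability $O(M^{-4})$.

(b) Let $\delta=1/(6m)$, and let $z$ be exceptional. By \eqref{doubling},
$\#(A\cdot A)\le2^mM$. Apply the first quoted theorem to $A$, and the second
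to the resulting $A'$. If $\eta$ is small enough and $M$ exceeds a constant
$M_0$, we obtain a finite subfield $F\subset\Fbar_q$ and $\xi\ne0$ with
$$\#F\le M^{1+\delta},\qquad\#(A\cap\xi F)\ge M^{1-\delta}.$$
Let $t_0=\lceil2^mM^\delta\rceil$. Since $M\le L^m$ and $L$ is large,
$t_0\le L$. For each $i$, the sets $z_i^t(A\cap\xi F)$ with $0\le t\le t_0$
therefore lie in the set in \eqref{doubling}, and so two of them meet. Thus
$z_i^t\in F$ for some $t$ with $1\le t\le t_0$.

For given $F$, and $M\le N$, this leaves $O(N^{2\delta}\#F)$ possibilities for
each $z_i$. There is only one subfield of each $p$-power order, so summing
over $F$ gives $O(N^{m(1+3\delta)})=O(N^{m+1/2})$ points. Finally, if
$M\le M_0<L$, then each $z_i$ has order at most $M_0$, which leaves $O(1)$
points.
\end{proof}

\subsection{Common zeros of independent equations}
\label{zeros}

Fix a closed subscheme $Y$ of an affine space over $\F_q$, together with
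units $x_1,\dots,x_m$ on $Y$ such that the morphism
$\pi=(x_1,\dots,x_m)\colon Y\to{\mathbf G}_{\mathrm m}^m$ is quasi-finite.
The {\em degree} of a regular function on $Y$ is the least degree of a
polynomial representing it.

For each closed point $P\in Y$, choose a geometric point above $P$, and let
$z_P$ be its image under $\pi$. Choose also $v_1,\dots,v_j$ for $z_P$ as in
Lemma~\ref{lattice}(b). The {\em type} of $P$ is the tuple
$\mu=(\mu_1,\dots,\mu_j)$ of powers of $2$ with $\mu_i\le|v_i|<2\mu_i$, and
$j$ is the {\em rank} of the type. Put
$$M_\mu=\mu_1\cdots\mu_j\,L^{m-j},\qquad
W_\mu=\prod_{i=1}^j(\mu_i/L)^{m-j}\le1.$$
Then $M(z_P)\gg M_\mu$. Summing geometric series gives, for each fixed
$\epsilon>0$,
\begin{equation}
\label{types}
\sum_\mu M_\mu^{-\epsilon}\ll1,\qquad
\sum_{\mu\text{ of rank}<m}W_\mu\ll1.
\end{equation}

\begin{lemma}
\label{bezout}
Let $\phi_0,\dots,\phi_m$ be independent random regular functions on $Y$, of
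degree $O(L)$. Let $\Omega$ be a set of closed points of $Y$, all of type
$\mu$ and of degree at least $e$. Suppose that $0<\beta\le1$, and that
$\Prob(\phi_t(P)=0)\ll\beta/M_\mu$ for all $P\in\Omega$ and all $t$. Then the
probability that $\phi_0,\dots,\phi_m$ have a common zero in $\Omega$ is
$$O\bigl(\beta\,W_\mu\,(1/e+1/L)\bigr).$$
\end{lemma}

\begin{proof}
First suppose that all $P\in\Omega$ have the same vectors $v_1,\dots,v_j$.
Then $\Omega$ lies in $Y'=Y\cap\{x^{v_1}=\dots=x^{v_j}=1\}$. Since $\pi$ is
quasi-finite, $\dim Y'\le m-j$. By B\'ezout's theorem, the degrees of the
irreducible components of $Y'$ have sum $O(\mu_1\cdots\mu_j)$. Here components
are taken over $\F_q$ with reduced structure, and degrees are those of
projective closures. Let $\rho\le1$ be the supremum of the numbers
$\Prob(\phi_t(P)=0)$ over $P\in\Omega$ and all $t$.

For each $J\subseteq\{0,\dots,m\}$ we define random collections
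$\calV_0,\dots,\calV_{m+1}$ of irreducible closed sets meeting $\Omega$. Let
$\calV_0$ consist of the components of $Y'$ that meet $\Omega$.
\begin{itemize}
\item If $t\notin J$, let $\calV_{t+1}$ consist of those $V\in\calV_t$ on
which $\phi_t$ vanishes identically.
\item If $t\in J$, let $\calV_{t+1}$ consist of the components of
$V\cap\{\phi_t=0\}$ that meet $\Omega$, for those $V\in\calV_t$ on which
$\phi_t$ does not vanish identically.
\end{itemize}
The collection $\calV_t$ is independent of $\phi_t$, and each of its members
contains a point of $\Omega$. So a step of the first kind multiplies the
expected total degree by at most $\rho$. A step of the second kind lowers
dimensions and multiplies the total degree by $O(L)$. Hence $\calV_{m+1}$ is
empty if $\#J>m-j$, and otherwise its expected total degree is
$$O\bigl(\mu_1\cdots\mu_j\,L^{\#J}\rho^{m+1-\#J}\bigr)
=O\bigl(\beta M_\mu^{-j}L^{\#J-(m-j)}\bigr).$$
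If $\#J=m-j$, each member of $\calV_{m+1}$ is a point of $\Omega$, and so has
degree at least $e$. By Markov's inequality, for every $J$ the collection
$\calV_{m+1}$ is nonempty with probability $O(\beta M_\mu^{-j}(1/e+1/L))$.
If $P\in\Omega$ is a common zero, then following a component through $P$ at
each step shows that $\calV_{m+1}$ is nonempty for some $J$.

In general, sum this bound over the $O((\mu_1\cdots\mu_j)^m)$ possibilities
for $v_1,\dots,v_j$, and note that $(\mu_1\cdots\mu_j)^mM_\mu^{-j}=W_\mu$.
\end{proof}

\subsection{Singular points of medium and high degree}

\begin{lemma}[Singularities of medium and high degree]
\label{high}
There is $c>0$ such that, for $1\le r\le\min(k,d)$, the probability that
$\Sigma(f)$ contains a point of degree greater than $r$ is $O(\exp(-cr))$.
\end{lemma}

\begin{proof}
We may assume that $r$ is large, and hence that $k$ and $d$ are large. By
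generic smoothness and noetherian induction, $X$ is a finite union of smooth
integral affine subschemes $Y$ of the following kind. Each $Y$ lies in some
$\TT_I$, and after numbering the variables suitably, with $I=\{0,\dots,s\}$
and $x_0=1$, the differentials $dx_1,\dots,dx_{\dim Y}$ form a basis of
$\Omega^1_{Y/\F_q}$. At each $P\in\Sigma(f)\cap Y$, the restriction of $f$ to
$Y$ lies in $\mm_{Y,P}^2$. Pieces of dimension $0$ have no points of large
degree. So we fix one $Y$ of positive dimension, and for the rest of the
proof we write $m$ for $\dim Y$.

The map $\pi=(x_1,\dots,x_m)$ is \'etale on $Y$, so Section~\ref{zeros}
applies. Let $\Delta$ bound the sizes of its geometric fibers. Then
$\deg P\le\Delta\deg z_P$. Take $L=\lfloor(d-1)/(pn)\rfloor$.

\medskip
\noindent{\em Step 1: decoupling.}
We find the decomposition used in \cite[Lemma~2.6]{Poo} among the random
terms of $f$. For $0\le i\le m$, let $\calN_i$ be the set of monomials of
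degree $d$ that dehomogenize to
$$x_i\,(x_1^{a_1}\cdots x_s^{a_s})^p\qquad\text{with }1\le a_1,\dots,a_s\le L.$$
These are disjoint subsets of $\calM^\ell_{d,I}$, each of size $L^s\gg d^s$.
By \eqref{spread}, the law of a pair $(\gamma_t,w_t)$ is a mixture in which
each of the following $2(m+1)$ laws has some constant weight $\theta'>0$:
\begin{enumerate}
\item[$(\mathrm A_i)$] $w_t$ is uniform in $\calN_i$, and $\gamma_t$ is
independent of it and uniform in $\F_q$;
\item[$(\mathrm B_i)$] $w_t$ is uniform in $\calN_i$, and $\gamma_t=1$.
\end{enumerate}
Generate each term by first choosing its constituent of the mixture. By the
Chernoff bound, outside an event of probability exponentially small in $k$,
each of the laws listed is chosen at least $h=\lfloor\theta'k/2\rfloor\ge4$
times. Condition on such a choice of constituents. For each $i$, reserve the
first $h$ terms with law $(\mathrm A_i)$ and the first four with law
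$(\mathrm B_i)$. Condition on all the other terms, and on the exponents
$a_{m+1},\dots,a_s$ in the reserved terms. The bounds below are uniform in
this conditioning.

Since $\gamma\mapsto\gamma^p$ permutes $\F_q$, we now have
$$f=F+g_0^p+x_1g_1^p+\dots+x_mg_m^p.$$
Here $F$ is fixed, and the $g_i$ are independent. Each $g_i$ has the shape
$$\sum_{t=1}^h\gamma_tu_tx^{b_t}+\sum_{t=h+1}^{h+4}u_tx^{b_t},$$
with fixed monomials $u_t$ in $x_{m+1},\dots,x_s$, and with $\gamma_t\in\F_q$
and $b_t\in\BOX$ uniform and independent. Let $\partial_1,\dots,\partial_m$
be the derivations of $\OO(Y)$ dual to $dx_1,\dots,dx_m$. The functions
\begin{align*}
\phi_i&=\partial_if=\partial_iF+g_i^p\qquad(1\le i\le m),\\
\phi_0&=f-\sum_{i=1}^mx_i\partial_if=F-\sum_{i=1}^mx_i\partial_iF+g_0^p
\end{align*}
are independent, have degree $O(L)$, and vanish on $\Sigma(f)\cap Y$.

Let $\rho(P)=\max_i\Prob(\phi_i(P)=0)$. The equation $\phi_i(P)=0$ prescribes
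the value $g_i(P)$. Take $\epsilon=1/(2m+2)$ in Lemma~\ref{linear}, and put
$\kappa=\lfloor c_3\min(h,L)\rfloor$, so that $\kappa\gg r$. We apply Lemmas
\ref{linear}, \ref{lattice}(a) and~\ref{sumproduct}(a) to the appropriate
terms of $g_i$, holding the others fixed. This gives
\begin{align}
\rho(P)&\ll q^{-(1-\epsilon)\min(\deg z_P,\,\kappa)},\label{rho1}\\
\rho(P)&\ll M(z_P)^{-1},\label{rho2}\\
\rho(P)&\ll M(z_P)^{-1-\eta}\quad\text{if $z_P$ is not exceptional.}\label{rho3}
\end{align}

\medskip
\noindent{\em Step 2: points with $\deg z_P\le\kappa$.}
A given $P$ is a common zero of the $\phi_i$ with probability at most
$\rho(P)^{m+1}$. There are $O(q^{me})$ points with $\deg z_P=e$, and
$(1-\epsilon)(m+1)=m+1/2$. By \eqref{rho1}, the points with $\deg P>r$ and
$\deg z_P\le\kappa$ contribute
$O(\sum_{e>r/\Delta}q^{-e/2})=O(q^{-r/(2\Delta)})$.

\medskip
\noindent{\em Step 3: exceptional points with $\deg z_P>\kappa$.}
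From now on \eqref{rho1} gives $\rho(P)\ll q^{-\kappa/2}$. With \eqref{rho2},
this yields
$$\rho(P)^{m+1}\ll q^{-\kappa/8}M(z_P)^{-m-3/4}.$$
Sum over dyadic ranges of $M(z_P)$, using Lemma~\ref{sumproduct}(b). The
points with $z_P$ exceptional contribute $O(q^{-\kappa/8})$.

\medskip
\noindent{\em Step 4: the remaining points.}
Since $(1+\eta)(1-\eta/4)\ge1+\eta/2$, the bound \eqref{rho3} shows that a
remaining point of type $\mu$ satisfies
$$\rho(P)=\rho(P)^{\eta/4}\rho(P)^{1-\eta/4}
\ll q^{-\eta\kappa/8}M_\mu^{-1-\eta/2}.$$
Apply Lemma~\ref{bezout} with $e=1$ and
$\beta=q^{-\eta\kappa/8}M_\mu^{-\eta/2}$, and sum over $\mu$ using
\eqref{types}. These points contribute $O(q^{-\eta\kappa/8})$.

\medskip
Each contribution is exponentially small in $r$, as required.
\end{proof}

\subsection{Proofs of the density theorems}

\begin{proof}[Proof of Theorem~\ref{taylor}]
Let $r=\lfloor c_2\min(\sqrt k,d)\rfloor$. If $r=0$, the assertion holds with
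a large enough implied constant. Otherwise combine Lemmas \ref{low}
and~\ref{high}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $\#\calM^1_{d,I}\le(n+1)(2d)^{\#I-1}$, so $\nu_d$ satisfies
\eqref{spread} with $\ell=1$ and a constant $\theta$ depending only on $n$.
Apply Theorem~\ref{taylor} with $Z$ empty.
\end{proof}

\section{Applications}
\label{applications}

\subsection{Counterexamples to faster convergence}

The obstruction comes from points at which the perturbation behaves like the
random walk on a hypercube.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Fix an odd prime $p'\ne p$. Let $K$ be the extension of $\F_q$ generated by
the $p'$-th roots of unity, and let $N_0$ be the largest power of $p'$
dividing $\#K-1$. Let $N$ be the least power of $p'$ greater than $\sqrt k$,
and let $\omega\in\Fbar_q^\times$ have order $N_0N$. The order of $\#K$ modulo
$N_0N$ is $N$, and $\omega^N\in K$. Therefore
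$$\F_q(\omega)=K\oplus K\omega\oplus\dots\oplus K\omega^{N-1},$$
and every power of $\omega$ lies in one of the summands. Let $P\in X$ be the
closed point given by $(1:\omega:1:\dots:1)$. Its degree $e$ is $O(\sqrt k)$.
We evaluate forms at $P$ using these coordinates.

Some summand contains $w(P)$ with $\nu$-probability at most $1/N$. Let
$\lambda\colon\F_q(\omega)\to\F_q$ be a nonzero linear functional vanishing
on all the other summands, and let $\chi(f)=\psi(\lambda(f(P)))$. This is a
nontrivial character of $S_d$ for $d\ge e$. The sum $g=f-f_0$ of the $k$
random terms satisfies
$$\EE\,\overline{\chi(g)}=\nu\{w:\lambda(w(P))=0\}^k\ge(1-1/N)^k\ge4^{-\sqrt k}.$$

Let $\Phi(f_0)$ be the probability in the theorem, and let $\iota(f)$ be the
indicator of $\Sigma(f)=\emptyset$. Now take $f_0$ uniform in $S_d$ and
independent of $g$. Then $f$ is also uniform and independent of $g$, so
$$\EE\bigl[(\Phi(f_0)-\zeta_X(n+1)^{-1})\chi(f_0)\bigr]
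=\EE[\iota(f)\chi(f)]\cdot\EE\,\overline{\chi(g)}.$$
By \cite[Theorem~1.2]{Poo}, the forms with $\iota(f)=1$ become equidistributed
among the nonzero elements of $\OO_{X,P}/\mm_{X,P}^2$ as $d\to\infty$. The
sum of $\chi$ over these elements is $-1$. Hence
$$\EE[\iota(f)\chi(f)]\longrightarrow-\frac{\zeta_X(n+1)^{-1}}{q^{(n+1)e}-1},$$
uniformly over the finitely many possible $\lambda$. For large $d$, some
$f_0$ therefore satisfies
$|\Phi(f_0)-\zeta_X(n+1)^{-1}|\gg q^{-(n+1)e}4^{-\sqrt k}$.
\end{proof}

\begin{rem}
The dependence on $d$ in Theorem~\ref{main} is also best possible in general,
apart from the value of $c$. For the torus in $\PP^1$ we have
$\zeta_\TT(2)^{-1}=q/(q+1)$, whereas the mean of $\Phi(f_0)$ over $f_0$ lies
in $q^{-d-1}\Z$. So for every $k$, some $f_0$ has error at least
$q^{-d-1}/(q+1)$.
\end{rem}

\subsection{Forms that are far from smooth}

Our lower bounds for $r_d$ use covering congruences, in the spirit of
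Erd\H{o}s \cite{Erd}. The {\em jet} of a form at a closed point $P$ will mean
its restriction to $\Spec(\OO_{\PP^n,P}/\mm_{\PP^n,P}^2)$.

\begin{lemma}
\label{covering}
Suppose $\#I=s+1\ge2$, and let $K\ge1$. There is a finite set $D$ of closed
points of $\TT_I$ with the following property. For each $d$, and each
nonempty $\calF\subseteq S_d$ with $\#\calF\le K$, there are jets
$(y_P)_{P\in D}$ such that every sum of an element of $\calF$ and at most $s$
terms has jet $y_P$ at some $P\in D$.
\end{lemma}

\begin{proof}
Let $e=6^j$ with $j$ large, let $Q=q^e-1$, and let $D$ consist of the closed
points of $\TT_I\simeq{\mathbf G}_{\mathrm m}^s$ of degree dividing $e$.
Constants in this proof depend only on $q,n,K$.

The jet at $P\in D$ of a monomial outside $\calM^1_{d,I}$ is zero. The jet of
a monomial in $\calM^1_{d,I}$ is determined by three things: its factor in
the variables outside $I$, its exponents modulo $p$, and the value at $P$ of
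its other factor, dehomogenized. So if $P$ has multiplicative order $N$, the
jets at $P$ of the sums in question form a set $J_P$ of size $O(N^s)$. For the
same reason, these sums give only $O(Q^{s^2})=\exp(O(e))$ different tuples of
jets along $D$.

Choose the $y_P\in J_P$ uniformly and independently. A given tuple differs
from $(y_P)$ at every $P$ with probability at most $\exp(-\sum_P1/\#J_P)$.
For each $N\mid Q$, the set $D$ contains at least $\varphi(N)N^{s-1}/e$ points
of order $N$, and $\varphi(N)/N\gg1/\log(2Q)\gg1/e$. Writing $\tau$ for the
divisor function, we get
$$\sum_P1/\#J_P\gg\tau(Q)/e^2.$$
By Zsigmondy's theorem \cite{Zs}, for each $t\notin\{1,2,6\}$ there is a prime
modulo which $q$ has order $t$. So $\tau(Q)\ge2^{\tau(e)-3}=2^{(j+1)^2-3}$,
and $\tau(Q)/e^3\to\infty$ as $j\to\infty$. For large $j$, a union bound over
the tuples shows that some choice of $(y_P)$ works.
\end{proof}

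\subsection{Smoothing with \texorpdfstring{$n+1$}{n+1} terms}

With only one monomial for each equation, Lemma~\ref{sumproduct} is not
available. We use instead the factor $1/e$ in Lemma~\ref{bezout}, together
with a series of the kind introduced by Romanoff \cite{Rom}. For $u\ge1$ prime
to $p$, let $e(u)$ be the least $e\ge1$ such that $u$ divides
$(q^e-1)/(q-1)$. Put
$$R_q=\sum_{u\ge2,\ p\nmid u}\frac1{u\,e(u)}.$$

\begin{lemma}
\label{romanoff}
We have $R_2<1$, $R_3<3/2$, and $R_q<q-2$ for $q\ge4$.
\end{lemma}

\begin{proof}
Let $s_j=\sum_{e(u)\le j}1/u$, including $u=1$. Then
$$R_q=\sum_{j\ge2}\frac{s_j-1}{j(j+1)}.$$
Write $\sigma_{-1}(N)=\sum_{u\mid N}1/u$. Robin \cite{Rob} proved
unconditionally that
$$\sigma_{-1}(N)\le1.7811\log\log N+\frac{0.6483}{\log\log N}\qquad(N\ge3).$$
Since $\sigma_{-1}(N)\le7/3$ for $N<16$, it follows that
$\sigma_{-1}(N)\le1.79\log\log x+0.64$ whenever $x\ge\max(N,16)$. Apply this
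to $N=q^2\prod_{e=2}^j(q^e-1)/(q-1)$ and $x=q^{j^2}$. We obtain
$$\sigma_{-1}(q^2)\,s_j\le3.58\log j+1.79\log\log q+0.64.$$
Comparison with an integral gives
$\sum_{j\ge J}(\log j)/(j(j+1))\le(1+\log J)/J$. So for $J\ge2$,
$$\sum_{j\ge J}\frac{s_j-1}{j(j+1)}\le\frac1J
\left(\frac{3.58(1+\log J)+1.79\log\log q+0.64}{\sigma_{-1}(q^2)}-1\right).$$
Taking $J=2$ gives $R_4<1.39$, $R_5<2.55$, and
$R_q<2.86+0.9\log\log q<q-2$ for $q\ge7$.

For $q=2,3$ take $J=6$; the tails are less than $0.79$ and $1.09$
respectively. The terms with $j\le5$ are computed from the divisors of
$3,7,15,31$ when $q=2$, and of $4,13,40,121$ when $q=3$. Their sums are less
than $0.16$ and $0.31$ respectively.
\end{proof}

\begin{prop}
\label{torus}
Suppose that $n\ge2$, or that $n=1$ and $q\ge4$. If $d$ is sufficiently
large, then to every $f_0\in S_d$ one can add $n+1$ terms, each divisible by
$x_0\cdots x_n$, to obtain a form $f$ with $H_f\cap\TT$ smooth of dimension
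$n-1$.
\end{prop}

\begin{proof}
Put $x_0=1$, and use Sections \ref{values} and~\ref{zeros} with $Y=\TT$,
$m=n$ and $L=\lfloor d/(pn)\rfloor-1$. Let $\alpha_0=0$, and choose
$\alpha_1,\dots,\alpha_n\in\{0,\dots,p-1\}^n$ uniformly among the tuples that
reduce to a basis of $\F_p^n$. Independently, choose
$\gamma_i\in\F_q^\times$ and $b_i\in\BOX$ uniformly. Let
$$f=f_0+\sum_{i=0}^ny_i,\qquad y_i=\gamma_ix^{\alpha_i+pb_i}.$$
Each $y_i$ has degree less than $d$, and its homogenization is divisible by
all the variables. The set $\Sigma(f)$ is defined by
\begin{equation}
\label{system}
\sum_{i=0}^ny_i\,(1,\alpha_i)
=-(f_0,\ x_1\partial_1f_0,\ \dots,\ x_n\partial_nf_0).
\end{equation}

\medskip
\noindent{\em Claim:} For each fixed choice of the $\alpha_i$, the
probability that $\Sigma(f)$ contains a point of degree at least $2$ is at
most $R_q/(q-1)+o(1)$ as $d\to\infty$, uniformly in $f_0$.

\medskip
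\noindent{\em Proof of Claim:}
The vectors $(1,\alpha_i)$ form a basis of $\F_p^{n+1}$. So \eqref{system} is
equivalent to equations $\phi_i:=y_i-G_i=0$, with fixed polynomials $G_i$ of
degree at most $d$. The $\phi_i$ are independent, and
$\Prob(\phi_i(P)=0)\ll1/M(z_P)$ by Lemma~\ref{lattice}(a).

If the type of $P$ has rank less than $n$, then $q^{\deg P}>M(z_P)\gg L$. By
Lemma~\ref{bezout} with $\beta=1$, and by \eqref{types}, all such points
together contribute $O(1/\log L)$.

For any $P$, let $\Gamma_P\subset\Fbar_q^\times$ be the group generated by
$\F_q^\times$ and the coordinates of $z_P$. If $\#\Gamma_P=(q-1)u$, then
$\deg P=e(u)$, and there are at most $((q-1)u)^n/e(u)$ such closed points.
Therefore
\begin{equation}
\label{localsum}
\sum_{\deg P\ge2}(\#\Gamma_P)^{-n-1}\le\frac{R_q}{q-1}<\infty.
\end{equation}
If the type of $P$ has rank $n$, then Lemma~\ref{lattice}(c) gives
$\Prob(P\in\Sigma(f))\ll(\#\Gamma_P)^{-n-1}$. So the points of rank $n$ and
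degree greater than $r$ contribute an amount that tends to $0$ as
$r\to\infty$, uniformly in $d$ and $f_0$.

For each of the finitely many $P$ of degree at most $r$, the values
$y_i(z_P)$ are independent. They become uniform in $\Gamma_P$ as
$d\to\infty$, because $p\nmid\#\Gamma_P$. Hence
$\Prob(P\in\Sigma(f))\le(\#\Gamma_P)^{-n-1}+o(1)$. Letting $d\to\infty$ and
then $r\to\infty$, we deduce the Claim from \eqref{localsum}.

\medskip
It remains to consider the $(q-1)^n$ rational points. At each of them, the
values of the $y_i$ are uniform in $\F_q^\times$, and are independent of each
other and of the $\alpha_i$.

If $q\ge4$, the rational points contribute at most $1/(q-1)$, and
$(1+R_q)/(q-1)<1$ by Lemma~\ref{romanoff}.

If $q=p\le3$, then \eqref{system} prescribes both $\sum y_i$ and
$\sum y_i\alpha_i$ at the point. The first condition holds with probability
at most $1/(p-1)$. Given the values $y_i$, the vector $\sum y_i\alpha_i$ is
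uniform among the nonzero vectors of $\F_p^n$. So the rational points
contribute at most $(p-1)^{n-1}/(p^n-1)$. For $q=3$ this is at most $1/4$,
and $1/4+R_3/2<1$. For $q=2$ it is at most $1/3$, and whether the unique
rational point is singular depends only on the $\alpha_i$. We fix the
$\alpha_i$ so that it is not, and use $R_2<1$.

In each case $\Sigma(f)$ is empty with positive probability once $d$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{radius}]
(a) Fix $k$ so large that the error in Theorem~\ref{main} is less than
$\zeta_X(m+1)^{-1}$ for all $d\ge k$. Then $r_d(X)\le k$ for these $d$.

(b) The upper bound is Proposition~\ref{torus}. For the lower bound, apply
Lemma~\ref{covering} with $s=n$ and $\calF=\{0\}$. For large $d$ there is a
form $f_0$ with jet $-y_P$ at every $P\in D$ \cite[Lemma~2.1]{Poo}. After any
$n$ changes to $f_0$, the jet at some point of $D$ is zero.

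(c) Call a monomial a {\em corner monomial} if it is divisible by some
$x_i^{d-2}$. The span $\calF$ of the corner monomials has bounded size. Apply
Lemma~\ref{covering} to $\calF$ for each $I$ with $\#I=2$. For large $d$,
choose $f_0$ with jet $-y_P$ at all the resulting points, and with jet $0$ at
the $n+1$ coordinate points.

Suppose that $H_{f_0+g}$ is smooth of dimension $n-1$. Then for each $i$, the
form $g$ contains a monomial divisible by $x_i^{d-1}$. For each $I$ with
$\#I=2$, it also contains at least two monomials of $\calM^1_{d,I}$ that are
not corner monomials, because monomials outside $\calM^1_{d,I}$ have zero jet
along $\TT_I$. For $d\ge3$, a monomial that lies in $\calM^1_{d,I}$ for two
different such $I$ is a corner monomial. So $g$ has at least
$(n+1)+2\binom{n+1}2=(n+1)^2$ terms.

For the upper bound, treat the sets $I$ in order of increasing size. If
$I=\{i\}$, make the coefficient of $x_i^d$ nonzero. If $\#I\ge2$, apply
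Proposition~\ref{torus} to the restriction of the current form to the
coordinate subspace $\overline{\TT}_I$. The terms added vanish on every
$\TT_J$ treated earlier. At the end $H_f$ is transverse to every $\TT_I$, and
hence is smooth. The number of changes is at most $\sum_I\#I=(n+1)2^n$.
\end{proof}

\subsection{Forms with integer coefficients}

Tur\'an's problem measures distance by the sum of the absolute values of the
coefficients. Reduction modulo a prime gives the following analogue for
smoothness.

\begin{cor}
Let $X\subseteq\PP^n_\Q$ be smooth and projective of dimension $m$. There is
$C$ such that, for every integral form $f_0$ of sufficiently large degree,
some integral form $f$ of the same degree has $H_f\cap X$ smooth of dimension
$m-1$, and the absolute values of the coefficients of $f-f_0$ have sum at
most $C$.
\end{cor}

\begin{proof}
Choose a prime $p$ such that the closure $\mathcal X$ of $X$ in
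$\PP^n_{\Z_{(p)}}$ is smooth. Apply Theorem~\ref{radius}(a) to the special
fiber, and lift the changes to integers in $[0,p)$. The locus in $\mathcal X$
where $f$ and its relative differential vanish is proper over $\Z_{(p)}$ and
has empty special fiber, so it is empty.
\end{proof}

\section{An open question}
\label{open}

Theorem~\ref{radius}(c) leaves a gap, already between $9$ and $12$ for plane
curves.

\begin{question}
Let $n\ge2$, and let $q$ be large relative to $n$. Is $r_d(\PP^n)=(n+1)^2$
for all sufficiently large $d$?
\end{question}

For the form $f_0$ constructed in the proof of the lower bound, a correction
with $(n+1)^2$ terms can use only monomials in the sets $\calM^1_{d,I}$ with
$\#I\le2$. These take only $O(d)$ values at a point of $\TT$, whereas
Lemma~\ref{bezout} needs about $d^n$ values for each equation. To answer the
question by our method, one would need an essentially optimal form of
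Lemma~\ref{sumproduct} for sums of such monomials.

\begin{thebibliography}{BGK}

\bibitem[Baz]{Baz}
N.~Bazlov, \emph{Squarefree polynomials with missing digits},
arXiv:2608.17892, 2026.

\bibitem[BGK]{BGK}
J.~Bourgain, A.~A.~Glibichuk, and S.~V.~Konyagin, \emph{Estimates for the
number of sums and products and for exponential sums in fields of prime
order}, J. London Math. Soc. (2) \textbf{73} (2006), 380--398.

\bibitem[BKT]{BKT}
J.~Bourgain, N.~Katz, and T.~Tao, \emph{A sum-product estimate in finite
fields, and applications}, Geom. Funct. Anal. \textbf{14} (2004), 27--57.

\bibitem[BK]{BK}
A.~Bucur and K.~S.~Kedlaya, \emph{The probability that a complete
intersection is smooth}, J. Th\'eor. Nombres Bordeaux \textbf{24} (2012),
541--556.

\bibitem[DS]{DS}
A.~Dubickas and M.~Sha, \emph{The distance to square-free polynomials},
Acta Arith. \textbf{186} (2018), 243--256; arXiv:1801.01240.

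\bibitem[Erd]{Erd}
P.~Erd\H{o}s, \emph{On integers of the form $2^k+p$ and some related
problems}, Summa Brasil. Math. \textbf{2} (1950), 113--123.

\bibitem[EW]{EW}
D.~Erman and M.~M.~Wood, \emph{Semiample Bertini theorems over finite
fields}, Duke Math. J. \textbf{164} (2015), 1--38.

\bibitem[FM]{FM}
M.~Filaseta and R.~A.~Moy, \emph{The distance to a squarefree polynomial over
$\F_2[x]$}, Acta Arith. \textbf{193} (2020), 419--427; arXiv:1906.07904.

\bibitem[Hen]{Henk}
M.~Henk, \emph{Successive minima and lattice points}, Rend. Circ. Mat.
Palermo (2) Suppl. \textbf{70} (2002), part~I, 377--384.

\bibitem[OS]{OS}
K.~Ono and A.~A.~Swaminathan, \emph{On a conjecture of Browning and Sawin on
random hypersurfaces with sign coefficients}, arXiv:2609.18879, 2026.

\bibitem[Poo]{Poo}
B.~Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. (2)
\textbf{160} (2004), 1099--1127.

\bibitem[Rob]{Rob}
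G.~Robin, \emph{Grandes valeurs de la fonction somme des diviseurs et
hypoth\`ese de Riemann}, J. Math. Pures Appl. (9) \textbf{63} (1984), 187--213.

\bibitem[Rom]{Rom}
N.~P.~Romanoff, \emph{\"Uber einige S\"atze der additiven Zahlentheorie},
Math. Ann. \textbf{109} (1934), 668--678.

\bibitem[TV]{TV}
T.~Tao and V.~Vu, \emph{Additive combinatorics}, Cambridge Studies in
Advanced Mathematics, vol.~105, Cambridge University Press, 2006.

\bibitem[Zsi]{Zs}
K.~Zsigmondy, \emph{Zur Theorie der Potenzreste}, Monatsh. Math. Phys.
\textbf{3} (1892), 265--284.

\end{thebibliography}

\end{document}
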